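\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cl}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\mis}{\mathrm{MIS}}
\newcommand{\fm}{f_{\max}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\title{The second term in the number of maximal sum-free subsets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Liu, Sharifzadeh and Treglown showed that $\{1,\dots,n\}$ has $2^{(1/4+o(1))n}$ maximal sum-free subsets, and later that it has $(C_i+o(1))2^{n/4}$, where $i$ is the residue of $n$ modulo $4$. We determine the error term asymptotically: the number of these sets is
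$$C_i\,2^{n/4}+D_j\,5^{n/10}+O\big(5^{(1/10-\eps)n}\big),$$
where $\eps>0$ and $D_j$ is a positive constant depending only on the residue $j$ of $n$ modulo $10$. The second term comes from two families of sum-free sets built from pentagons. The proof combines Green's container and removal lemmas with new bounds on the number of maximal independent sets in triangle-free graphs.
\end{abstract}

\section{Introduction}
A set of integers is \emph{sum-free} if it contains no solution of $x+y=z$, where $x=y$ is permitted. Cameron and Erd\H{o}s~\cite{cam1} conjectured that $[n]:=\{1,\dots,n\}$ has $O(2^{n/2})$ sum-free subsets, and this was confirmed by Green~\cite{G-CE} and by Sapozhenko~\cite{sap}.

Write $\fm(n)$ for the number of sum-free subsets of $[n]$ that are maximal under inclusion. Cameron and Erd\H{o}s~\cite{CE} showed that $\fm(n)\ge 2^{\lfloor n/4\rfloor}$ and asked whether $\fm(n)$ is much smaller than $2^{n/2}$. \L uczak and Schoen~\cite{ls} obtained an exponential saving, and Wolfovitz~\cite{wolf} reduced the upper bound to $2^{3n/8+o(n)}$. Balogh, Liu, Sharifzadeh and Treglown~\cite{BLST} found the correct exponent, $\fm(n)=2^{(1/4+o(1))n}$. In a second paper~\cite{BLST2} they proved that there are constants $C_1,\dots,C_4$ with
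\begin{equation}\label{eq-old}
\fm(n)=(C_i+o(1))2^{n/4}\qquad\text{for }n\equiv i \pmod 4 .
\end{equation}
To our knowledge this is the most precise estimate so far. They also showed that almost every maximal sum-free set resembles one of two constructions. In the first there is a single even element, which is close to $n$. In the second the least element is close to $n/4$, and the others are at least about $n/2$.

We show that the $o(1)$ in \eqref{eq-old} is exponentially small, and we find its exact rate of decay.

\begin{theorem}\label{thm-main}
There are positive constants $\eps$, $C_1,\dots,C_4$ and $D_1,\dots,D_{10}$ such that, whenever $n\equiv i\pmod 4$ and $n\equiv j\pmod{10}$,
$$\fm(n)=C_i\,2^{n/4}+D_j\,5^{n/10}+O\big(5^{(1/10-\eps)n}\big).$$
\end{theorem}

In particular $\fm(n)=C_i2^{n/4}+O(5^{n/10})$, and this error term is best possible. For comparison, $5^{n/10}=2^{(0.23219\ldots)n}$.

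The second term has a simple source. Let $k=\lfloor n/10\rfloor$ and let $S$ be $\{k,4k\}$ or $\{2k,3k\}$. For $1\le e<k$, join two of the numbers $5k+e,6k+e,\dots,9k+e$ if their difference lies in $S$. This gives $k-1$ disjoint pentagons. Choose one of the five maximal independent sets in each pentagon, and add $S$. The resulting set is sum-free, and no two of these $5^{k-1}$ sets lie in a common sum-free set.

Theorem~\ref{thm-types} below shows that perturbations of these two constructions, and of the two known ones, account for all maximal sum-free sets up to the error term in Theorem~\ref{thm-main}. As in~\cite{BLST2}, the constants are obtained as limits, and we have no closed form for them. Our value of $\eps$ is very small, and we leave the next term open.

\begin{question}
What is the exponential growth rate of $|\fm(n)-C_i2^{n/4}-D_j5^{n/10}|$?
\end{question}

\vspace{2mm}
\noindent\textbf{Notation:} Intervals consist of integers unless they describe a ratio such as $k/n$, and $[x]$ means $[1,x]$. We write $O$ for the set of odd numbers in $[n]$ and put $kA:=\{ka:a\in A\}$. A solution of $x+y=z$ is a \emph{Schur triple}. Throughout, $n$ is large. A quantity is \emph{negligible} if its absolute value is $O(5^{(1/10-\eps)n})$ for some absolute constant $\eps>0$. Thus $2^{0.232n}$ is negligible, as is $2^{o(n)}$ times any negligible quantity.

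All graphs are simple. We write $|G|$, $\delta(G)$, $\Delta(G)$ and $\mis(G)$ for the order, minimum degree, maximum degree and number of maximal independent sets of $G$. Open and closed neighbourhoods are denoted by $N(\cdot)$ and $N[\cdot]$, and $G-X$ is the graph left after deleting the vertex set $X$. A \emph{leaf} is a vertex of degree one. Let $c_2(G)$ be the number of components of $G$ that are single edges, and $c_5(G)$ the number that are pentagons, that is, cycles of length five.

\section{Overview of the proof and preliminary results}\label{sec-pre}
\subsection{Proof overview}
A \emph{pattern} is one of the sets $\{1\}$, $\{1,4\}$, $\{2,3\}$. For a pattern $A$, let $m=m(A)$ be $2$ if $A=\{1\}$ and $5$ otherwise, and put
$$t_A(n,k):=\frac{n+(m-1)k}{3}.$$
Set $\gamma:=10^{-5}$ and $\delta:=10^{-6}$, and define the real intervals
$$J_{\{1\}}:=[1/5+\gamma,\ 0.283],\qquad J_{\{1,4\}}=J_{\{2,3\}}:=[1/10-\delta,\ 1/10+\delta].$$
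A maximal sum-free subset $M$ of $[n]$ has \emph{type $A$} if, for some integer $k$ with $k/n\in J_A$, it contains $kA$ and all its other elements exceed $t_A(n,k)+2$. It has \emph{odd type} if it has exactly one even element and this element exceeds $0.9n$. It is \emph{exceptional} if it has none of these four types.

\begin{theorem}\label{thm-types}
The number of exceptional maximal sum-free subsets of $[n]$ is negligible.
\end{theorem}

We deduce Theorem~\ref{thm-main} in Section~\ref{sec-count}. The point is that replacing $n$ by $n+2m$ multiplies the number of sets of type $A$ by $m$, up to a negligible error, because it inserts one more edge or pentagon.

For Theorem~\ref{thm-types} we use the strategy of~\cite{BLST}. Each set is placed in a container, a few of its elements are fixed, and the others form a maximal independent set in a link graph. This requires two results of Green and one of Deshouillers, Freiman, S\'os and Temkin.

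\begin{lemma}[{\cite[Proposition 6]{G-CE}}]\label{lem-container}
There is a family $\cF$ of $2^{o(n)}$ subsets of $[n]$, each having $o(n^2)$ Schur triples, such that every sum-free subset of $[n]$ lies in a member of $\cF$.
\end{lemma}

\begin{lemma}[{\cite[Corollary 1.6]{G-R}}]\label{lem-removal}
A subset of $[n]$ with $o(n^2)$ Schur triples can be made sum-free by deleting $o(n)$ elements.
\end{lemma}

\begin{theorem}[\cite{DFST}]\label{thm-DFST}
If $B\subseteq[n]$ is sum-free and $|B|>2n/5+1$, then $B\subseteq O$ or $|B|\le\min(B)$.
\end{theorem}

The bounds on link graphs in~\cite{BLST,BLST2} are designed to separate a graph from a perfect matching. We must also separate it from a union of pentagons, and the next subsection provides the tools for this.

\subsection{Maximal independent sets in graphs}
Moon and Moser~\cite{MM} proved that $\mis(G)\le 3^{|G|/3}$ for every graph $G$. Hujter and Tuza~\cite{HT} proved that $\mis(G)\le 2^{|G|/2}$ if $G$ is triangle-free. We also use the following bound, which rests on an idea of Sapozhenko.

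\begin{lemma}[{\cite[Lemma 2.7]{BLST}}]\label{lem-sap}
Fix $k\ge1$. If $\Delta(G)\le k\delta(G)$ and $\delta(G)\to\infty$ as $|G|\to\infty$, then $\mis(G)\le 3^{\frac{k}{k+1}\cdot\frac{|G|}{3}+o(|G|)}$.
\end{lemma}

Stability versions of the Moon--Moser and Hujter--Tuza bounds appear in~\cite{BGLY,BLPS,KP,PP}. Like these, our lemmas are proved by branching on vertices. The use of weights is in the spirit of the `measure and conquer' method~\cite{FGK}. The following standard fact will often be used without comment.

\begin{fact}\label{fact}
{\rm(i)} We have $\mis(G-X)\le\mis(G)$, with equality if $X$ consists of isolated vertices.

{\rm(ii)} At most $\mis(G-N[J]-X)$ maximal independent sets of $G$ contain $J$ and avoid $X$.
\end{fact}

Indeed, distinct maximal independent sets of $G-X$ extend to distinct ones of $G$. In (ii), removing $J$ from such a set leaves a maximal independent set of $G-N[J]-X$. It follows that if $v$ has neighbours $u_1,\dots,u_d$, then
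\begin{align}
\mis(G)&\le\mis(G-v)+\mis(G-N[v]),\label{br1}\\
\mis(G)&\le\mis(G-N[v])+\sum_{i=1}^d\mis\big(G-N[u_i]-\{u_1,\dots,u_{i-1}\}\big).\label{br2}
\end{align}

Put $\lambda:=5^{1/5}=1.3797\ldots$, so that $\lambda^{n/2}=5^{n/10}$. Given $\kappa\le\lambda$, let $\omega_2:=2/\kappa^2$ and $\omega_5:=5/\kappa^5$. Both are at least $1$.

\begin{lemma}\label{lem-deg5}
If $\kappa<\lambda$ is sufficiently close to $\lambda$, then every triangle-free graph $G$ with $\Delta(G)\le5$ satisfies
$$\mis(G)\le\kappa^{|G|}\,\omega_2^{c_2(G)}\,\omega_5^{c_5(G)}.$$
\end{lemma}
\begin{proof}
We use induction on $|G|$. Both sides are multiplicative over components, and the bound holds for a vertex, an edge and a pentagon. So assume that $G$ is connected and is none of these. We must show that $\mis(G)\le\kappa^{|G|}$.

For cycles, the number $P_j$ of maximal independent sets in a cycle of length $j$ satisfies $P_j=P_{j-2}+P_{j-3}$, with $P_4=2$, $P_6=5$, $P_7=7$ and $P_8=10$ (see~\cite{Fur}). Since $1.34^3>2.34$, we have $P_j\le1.34^j$ for $j=4$ and all $j\ge6$. So assume that $G$ is not a cycle.

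In each case below we bound $\mis(G)$ by a sum of at most four terms $\mis(G-X)$ with $1\le|X|\le6$. Each such $X$ has $c_5(G-X)\le30$, and $\omega_5\to1$ as $\kappa\to\lambda$. By induction and continuity it therefore suffices to check that
$$\sum_X p^{|X|}\omega^{c_2(G-X)}<1,\qquad\text{where } p:=1/\lambda=0.72477\ldots,\quad \omega:=2/\lambda^2=1.05061\ldots.$$
Every single-edge component of $G-X$ sends at least one edge to $X$. It sends at least two if $\delta(G)\ge2$, and four if $G$ is cubic.

\medskip\noindent\textbf{Case 1:} $G$ has a leaf $v$.

Let its neighbour $u$ have degree $d\ge2$. Apply \eqref{br2}, whose sets are $\{u,v\}$ and $N[u]$. If $d\in\{3,4,5\}$, the sum is at most $p^2\omega^{d-1}+p^{d+1}\omega^{4d-4}$, which is less than $0.990$, $0.971$ and $0.960$ respectively. If $d=2$, then $G-\{u,v\}$ is connected. Either $G$ is a path on four vertices and $\mis(G)=3<\kappa^4$, or the sum is at most $p^2+p^3\omega^4<0.990$.

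\medskip\noindent\textbf{Case 2:} $\delta(G)\ge2$ and $\Delta(G)=d\in\{4,5\}$.

Apply \eqref{br1} to a vertex $v$ of degree $d$. As $G$ is triangle-free, $c_2(G-v)=0$. At most $d(d-1)$ edges leave $N[v]$. So the sum is at most $p+p^5\omega^6<0.994$ or $p+p^6\omega^{10}<0.963$.

\medskip\noindent\textbf{Case 3:} $G$ is cubic.

Apply \eqref{br2} to any vertex. The four sets are connected and have sizes $4,4,5,6$, so at most $6,6,7,8$ edges leave them. The sum is at most $2p^4\omega+p^5\omega+p^6\omega^2<0.951$.

\medskip\noindent\textbf{Case 4:} $\delta(G)=2$ and $\Delta(G)=3$.

Choose $v$ with exactly two neighbours $u_1,u_2$, where $u_1$ has degree $3$, and apply \eqref{br2}. If $u_2$ has degree $3$, the sets have sizes $3,4,5$ and at most $4,5,6$ edges leave them. The sum is then at most $p^3\omega^2+p^4\omega^2+p^5\omega^3<0.957$.

If $u_2$ has degree $2$, the sizes are $3,4,4$ and at most $3,5,4$ edges leave. When $c_2(G-N[v])=0$, the sum is at most $p^3+2p^4\omega^2<0.990$. Otherwise, as $G$ is triangle-free, there is a pentagon $u_1vu_2yx$ in which $x$ and $y$ have degree $2$. Deleting the third set $\{u_1,v,u_2,y\}$ isolates $x$, so we may add $x$ to this set. Only one edge leaves the enlarged set, and the sum is at most $p^3\omega+p^4\omega^2+p^5<0.905$.
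\end{proof}

When $\kappa=\lambda$, the quantity $\theta_0:=\kappa^{-1}\omega_2^2\omega_5^6$ equals $4/5$. From now on we fix $\kappa\in(1.379,\lambda)$ such that Lemma~\ref{lem-deg5} holds and $\theta_0\le0.801$. We also set
$$\theta:=0.81 .$$
The degree condition can be dropped provided that deleting vertices does not create single edges or pentagons too quickly.

\begin{lemma}\label{lem-pent}
Let $G$ be triangle-free. Suppose that $c_2(G-X)\le\alpha+2|X|$ and $c_5(G-X)\le\beta+6|X|$ for all $X\subseteq V(G)$. Then, for all $X\subseteq V(G)$,
$$\mis(G-X)\le\kappa^{|G|}\,\omega_2^{\alpha}\,\omega_5^{\beta}\,\theta^{|X|}.$$
\end{lemma}
\begin{proof}
The graph $G-X$ satisfies the hypothesis with $\alpha+2|X|$ and $\beta+6|X|$, and $\theta_0\le\theta$. So it is enough to treat $X=\emptyset$, which we do by induction on $|G|$. By Lemma~\ref{lem-deg5} we may assume that some vertex $v$ has degree $d\ge6$. For $X\subseteq V(G)\setminus N[v]$, the graphs $G-N[v]-X$ and $G-N(v)-X$ differ only by an isolated vertex. Hence $G-N[v]$ satisfies the hypothesis with $\alpha+2d$ and $\beta+6d$. Now \eqref{br1} gives
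$$\mis(G)\le\kappa^{|G|}\omega_2^\alpha\omega_5^\beta\,(\theta_0+\kappa^{-1}\theta_0^d),$$
and $\theta_0+\kappa^{-1}\theta_0^6<0.993$.
\end{proof}

A bound of this form survives the addition of vertices with arbitrary neighbourhoods.

\begin{lemma}\label{lem-extra}
Let $R\subseteq V(G)$. Suppose that $\mis(G-R-X)\le\Psi\theta^{|X|}$ for all $X\subseteq V(G)\setminus R$. Then $\mis(G-X)\le\Psi\theta^{|X|}(1+\theta^2)^{|R|}$ for all $X\subseteq V(G)$.
\end{lemma}
\begin{proof}
Put $w:=1+\theta^2$, so that $1/w\le\theta$. It suffices to prove that $\mis(G-X)\le\Psi\theta^{|X\setminus R|}w^{|R\setminus X|}$, and we use induction on $|R\setminus X|$. The base case is the hypothesis. Otherwise take $v\in R\setminus X$. Adding $v$ to $X$ multiplies the claimed bound by $1/w$, and adding any other vertex multiplies it by at most $\theta$. According as $v$ has degree $0$, $1$ or at least $2$ in $G-X$, apply Fact~\ref{fact}(i), \eqref{br2} or \eqref{br1}. The resulting factors are at most $1/w$, $2\theta/w$ and $(1+\theta^2)/w$, and none exceeds $1$.
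\end{proof}

Lemma~\ref{lem-pent} is too weak when $G$ has many single-edge components. In that case our graphs will have many vertices of degree two. It is known~\cite{BLPS} that each of a family of disjoint three-vertex paths saves a factor $2^{-1/25}$ in the Hujter--Tuza bound. We need a larger saving when the middle vertices have degree two.

A \emph{path partition} of $G$ is a partition of $V(G)$ into singletons, pairs and triples such that
\begin{itemize}
\item each pair is an edge containing a leaf of $G$;
\item each triple induces a path whose middle vertex has degree $2$ in $G$.
\end{itemize}
Put $\mu:=2.4999$ and $\nu:=\sqrt{5/\mu}>\sqrt2$. Give singletons, pairs and triples the weights $\nu$, $2$ and $\mu$ respectively. The \emph{weight} $\Phi$ of the partition is the product of the weights of its parts.

Deleting a set $X$ and splitting what remains of each part into its components gives a path partition of $G-X$, whose weight we denote by $\Phi(X)$. Deleting one vertex multiplies the weight by $2/\mu$ or $\nu^2/\mu$ if the vertex lies in a triple, and by $1/\nu$ or $\nu/2$ otherwise. These factors are at most
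$$r:=0.8001\quad\text{(in a triple)},\qquad q:=0.7072\quad\text{(otherwise)}.$$
Thus deleting one, two or three vertices of a triple gives a factor of at most $r$, $rq$ or $rq^2$.

\begin{lemma}\label{lem-paths}
Suppose that $G$ has a path partition of weight $\Phi$ and that $G-Y$ is triangle-free. Then $\mis(G)\le\Phi\,\tau^{|Y|}$, where $\tau:=1.165$.
\end{lemma}
\begin{proof}
We first reduce to triangle-free graphs, by induction on $|Y|$. If $G$ has a triangle, apply \eqref{br1} to a vertex $y\in Y$ of that triangle. No middle vertex lies in a triangle. So the two resulting weights sum to at most $(r+r^3q)\Phi$ if $y$ lies in a triple, and to at most $(q+qr^2)\Phi$ otherwise. Both are less than $\tau\Phi$.

Now let $G$ be triangle-free. We prove that $\mis(G)\le\Phi$ by induction on $|G|$. The \emph{cost} of a set $X$ is $\Phi(X)/\Phi$. It suffices to branch into sets of total cost at most $1$. Isolated vertices and single-edge components can be removed.

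Suppose that a leaf has a neighbour $y$ of degree at least $2$, and apply \eqref{br2} to the leaf. If $y$ lies in a triple, the total cost is at most $rq+rq^2<1$. If not, the leaf does not lie in a triple either, and the total cost is at most $q^2+q^2r<0.901$. We record this stronger conclusion, which is available for all graphs smaller than $G$:
\begin{itemize}
\item[$(*)$] If some leaf has a neighbour of degree at least $2$ that lies in no triple, then the number of maximal independent sets is at most $0.901$ times the weight.
\end{itemize}
So we may assume that $\delta(G)\ge2$, and hence that there are no pairs. By the Hujter--Tuza bound we may assume that there is a triple. An \emph{outer neighbour} of an end of a triple is a neighbour outside that triple. It is a singleton or an end of another triple. Every end has an outer neighbour. Below, $T=uxv$ is a triple with middle vertex $x$, and $I$ is a maximal independent set. Note that $I$ meets $T$, and that the branch $x\in I$ costs at most $rq^2<0.4002$.

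\medskip\noindent\textbf{Case 1:} For some $T$, the end $u$ has a unique outer neighbour $w$, and $v$ has at least two.

Either $x\in I$, or $u\in I$, or $u\notin I$ and $v,w\in I$. The last branch is empty if $vw$ is an edge. Otherwise it deletes $T$, $N[w]$ and two outer neighbours of $v$. The total cost is at most $rq^2+r^2q+r^4q^3<0.998$ if $w$ lies in a triple, and at most $2rq^2+r^3q^3<0.982$ if $w$ is a singleton.

\medskip\noindent\textbf{Case 2:} For some $T$, the ends $u,v$ have unique outer neighbours $w,w'$ respectively.

If $w=w'$, then $x\in I$ or $u,v\in I$, and the total cost is at most $rq^2(1+r)<1$. So let $w\ne w'$ and put $G':=G-T$. According as $I\cap T$ is $\{x\}$, $\{u,v\}$, $\{u\}$ or $\{v\}$, we obtain the graphs
$$G',\qquad G'-\{w,w'\},\qquad G'-w-N[w'],\qquad G'-w'-N[w].$$
(For instance, $I\cap T=\{u\}$ forces $w'\in I$.) Let $\Sigma$ be the total number of maximal independent sets in these four graphs, divided by the weight of $G'$. It suffices to show that $\Sigma\le2.49$.

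Suppose that $w$ and $w'$ are both singletons. If one of them has a neighbour in $G'-\{w,w'\}$, then $\Sigma\le1+2q^2+q^2r<2.41$. If not, then $T\cup\{w,w'\}$ is a pentagon component. Its weight is $\mu\nu^2=5$, so we may remove it and apply induction.

By symmetry we may now assume that $w'$ lies in a triple $w'x'y'$ with middle vertex $x'$. If $w=y'$, then $\Sigma\le1+rq+2rq^2<2.37$. Otherwise put $(\alpha,\alpha'):=(q,q)$ if $w$ is a singleton, and $(\alpha,\alpha'):=(r,rq)$ if $w$ lies in a triple. These numbers bound the costs of deleting $w$, and of deleting $w$ together with the middle of its triple if there is one. If $wy'$ is an edge, then the fourth branch also deletes $y'$, so
$$\Sigma\le1+r\alpha+rq\alpha+rq\alpha'<2.42 .$$
If $wy'$ is not an edge, then $y'$ has an outer neighbour in $G'-\{w,w'\}$. In that graph $x'$ is a leaf, so $(*)$ applies and
$$\Sigma\le1+0.901\,r\alpha+rq\alpha+r\alpha'<2.49 .$$

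\medskip\noindent\textbf{Case 3:} Every end of every triple has at least two outer neighbours.

Take any $T$. The branch in which $v\in I$ and $u\notin I$ costs at most $r^3q^2$. Consider the branch $u\in I$. If $u$ has at least three outer neighbours, it costs at most $r^4q$. If $u$ has exactly two, and they do not lie in two different triples, it costs at most $r^2q^2$.

Otherwise the outer neighbours $w_1,w_2$ of $u$ lie in different triples. Let $y$ be the other end of the triple containing $w_1$. It is adjacent to none of $u,x,w_1$, so it has an outer neighbour outside $N[u]$. Hence $(*)$ applies to $G-N[u]$, and this branch contributes at most $0.901\,r^3q$. The last of these three bounds is the largest, and $rq^2+r^3q^2+0.901\,r^3q<0.983$.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}
For $S,B\subseteq[n]$, the \emph{link graph} $L_S[B]$ has vertex set $B$, with distinct $x,y$ adjacent if $|x-y|\in S$ or $x+y\in S$. This is the link graph of~\cite{BLST} without its loops, and the next lemma is a form of~\cite[Lemma 3.1]{BLST}.

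\begin{lemma}\label{lem-link}
If $S,B\subseteq[n]$ are sum-free, then at most $\mis(L_S[B])$ maximal sum-free subsets $M$ of $[n]$ satisfy $S\subseteq M\subseteq S\cup B$.
\end{lemma}
\begin{proof}
Let $B_0$ consist of those $x\in B\setminus S$ for which $S\cup\{x\}$ is sum-free. For $I\subseteq B_0$, the set $S\cup I$ is sum-free exactly when $I$ is independent in $L_S[B_0]$. So $M\setminus S$ is a maximal independent set of $L_S[B_0]$, and Fact~\ref{fact}(i) applies.
\end{proof}

We first prove Theorem~\ref{thm-types}. By Lemma~\ref{lem-container}, it is enough to show that each $F\in\cF$ contains negligibly many exceptional sets. Fix $F$, and use Lemma~\ref{lem-removal} to write $F=B\cup B'$ with $B$ sum-free and $|B'|=o(n)$. By Theorem~\ref{thm-DFST}, one of the following holds:

(a) $|B|\le0.439n$;

(b) $B\subseteq O$;

(c) $\min(B)\ge|B|>0.439n$.

\subsection{Small containers}
\begin{lemma}\label{lem-small}
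In case {\rm(a)}, $F$ contains negligibly many maximal sum-free subsets of $[n]$.
\end{lemma}
\begin{proof}
There are $2^{o(n)}$ choices for $S:=M\cap B'$. By Lemma~\ref{lem-link} and the Moon--Moser bound, each is shared by at most $3^{0.439n/3}<2^{0.232n}$ sets $M$.
\end{proof}

\subsection{Large containers}
\begin{lemma}\label{lem-odd}
In case {\rm(b)}, $F$ contains negligibly many exceptional sets.
\end{lemma}
\begin{proof}
There are $2^{o(n)}$ choices for the set $S$ of even elements of an exceptional set $M\subseteq F$. Fix $S$ and put $G:=L_S[O]$. By Lemma~\ref{lem-link} it suffices to show that $\mis(G)$ is negligible, and we may assume that $S\neq\emptyset$. The neighbours of $y\in O$ are those numbers $|y-s|$ and $y+s$, with $s\in S$, that lie in $[n]\setminus\{y\}$.

\medskip\noindent\textbf{Case 1:} $S=\{s\}$.

Since $M$ is exceptional, $s\le0.9n$. If $s>2n/3$, then apart from at most one isolated vertex, $G$ consists of $\lfloor s/4\rfloor$ paths on two or three vertices. There is one for each odd $y<s/2$, with vertices $s-y$, $y$ and possibly $s+y$. Hence $\mis(G)=2^{\lfloor s/4\rfloor}\le2^{0.225n}$.

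Let $s\le2n/3$. Each vertex has at most one smaller neighbour, so $G$ is a forest, and $\Delta(G)\le2$. A single-edge component $yy'$ avoiding $s/2$ would have $y+y'=s$ and $y,y'>n-s$, which is impossible. So $c_2(G)\le1$, and Lemma~\ref{lem-deg5} gives $\mis(G)=O(\kappa^{n/2})$.

\medskip\noindent\textbf{Case 2:} $2\le|S|\le n^{1/4}$.

For $j\le\min\{3,|S|\}$, let $G_j$ be the link graph on $O$ of the $j$ smallest elements of $S$. Then $\Delta(G_j)\le2j$. Call $y$ \emph{generic} if $2y$ is not of the form $s$ or $s\pm s'$ with $s,s'$ among the (at most) three smallest elements of $S$. All but $O(1)$ vertices are generic. For generic $y$, the numbers $|y-s|$ and $y+s$ given by these elements are distinct from each other and from $y$. In particular $y$ has degree at least $j$ in $G_j$.

Let $X\subseteq O$. A single-edge component of $G-X$ with generic vertices sends at least two edges of $G_2$ to $X$. So $c_2(G-X)\le2|X|+O(1)$.

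Similarly, if $|S|\ge3$, a pentagon component of $G-X$ with generic vertices sends an edge of $G_3$ to $X$. Now let $S=\{s_1,s_2\}$, and suppose that $G$ has a pentagon component with generic vertices. Each of its vertices $y$ has exactly the neighbours $|y-s_1|$ and $|y-s_2|$. We cannot have $y>s_i$, for then $y-s_i$ would have $y$ as a third neighbour. So the involutions $y\mapsto s_i-y$ give a proper $2$-edge-colouring of the pentagon, which is impossible. Thus $c_5(G)=O(1)$, while $\Delta(G)\le4$. In both situations $c_5(G-X)\le6|X|+O(1)$.

As in~\cite{BLST}, few vertices lie in triangles. Going round a triangle from $y$ gives $y=\pm y\pm s\pm s'\pm s''$ with $s,s',s''\in S$. Since $S$ is sum-free, the first sign must be a minus. So the set $R$ of vertices in triangles has size at most $8|S|^3=o(n)$. Lemma~\ref{lem-pent} applies to $G-R$ with $\alpha,\beta=o(n)$, and Lemma~\ref{lem-extra} then gives $\mis(G)\le\kappa^{n/2}2^{o(n)}$.

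\medskip\noindent\textbf{Case 3:} $|S|>n^{1/4}$.

Here $\delta(G)\ge|S|/2-1$ and $\Delta(G)\le2|S|$. Lemma~\ref{lem-sap} with $k=5$ gives $\mis(G)\le3^{5n/36+o(n)}$, which is negligible.
\end{proof}

\begin{lemma}\label{lem-interval}
In case {\rm(c)}, $F$ contains negligibly many exceptional sets.
\end{lemma}
\begin{proof}
We may ignore sets with fewer than three elements. Given an exceptional set $M\subseteq F$, let $a<b<b'$ be its three smallest elements and put $S:=(M\cap B')\cup\{a,b,b'\}$. There are $2^{o(n)}$ possible sets $S$. Fix one of them. By Lemma~\ref{lem-link} it suffices to show that $\mis(L_S[B])$ is negligible. Put $h:=\min(B)$, so that $0.439n<h\le0.561n+1$.

First suppose that $a>0.283n$, and let $I_0$ be the interval $(0.717n,\,h+0.283n)$. It lies in $(n-h,2h)$, so its elements belong to no Schur triple in $[h,n]$. Thus $B\cup I_0$ is sum-free, and it contains an even number. Theorem~\ref{thm-DFST} gives $|B\cup I_0|\le h$, whence $|B\setminus I_0|\le0.434n+1$. If $x\in I_0$ and $s\in S$, then $x+s>n$ and $|x-s|<h$. So $B\cap I_0$ consists of isolated vertices, and $\mis(L_S[B])=O(3^{0.434n/3})$ is negligible.

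From now on let $a\le0.283n$. Put $z:=\max(B)$ and define
$$W:=(z/2,z],\qquad \ell:=|W|,\qquad u:=n/2-\ell,$$
$$R:=B\setminus W,\qquad H:=W\setminus B,\qquad Y:=W\cap[n/2].$$
Since $B\subseteq[|B|,z]$, we have $\ell=\lceil z/2\rceil\ge|B|$. Therefore
\begin{equation}\label{eq-u}
-1/2\le u<0.061n,\qquad n-z\le2u+1,\qquad |Y|\le u+1 .
\end{equation}
As $B$ is sum-free, both $R+R$ and $z-R$ lie in $H$. They are disjoint because $z-h<2h$. Hence $|H|\ge3|R|-1$. Since $\theta^3(1+\theta^2)<1$, we obtain
\begin{equation}\label{eq-holes}
\theta^{|H|}(1+\theta^2)^{|R|}=O(1).
\end{equation}
Note also that $L_S[B]=L_S[W\cup R]-H$.

Let $G^*:=L_S[W]$. Let $G$ be its spanning subgraph formed by the edges $xy$ whose \emph{length} $|x-y|$ lies in $S$. Since $S$ is sum-free, $G$ is triangle-free. Any other edge of $G^*$ has $x+y\le n$. So it meets $Y$, and both its ends are among the first $n-z$ elements of $W$. In what follows we label the elements of $W$ by $1,\dots,\ell$ in increasing order, which does not change lengths.

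\medskip\noindent\textbf{Case 1:} $c_2(G)=0$.

Let $G_2$ and $G_3$ consist of the edges with length in $\{a,b\}$ and in $\{a,b,b'\}$ respectively. A vertex with an edge of $G$ outside $G_j$ has $j$ edges of $G_j$ in the same direction. So a pentagon component of $G-X$ either is a component of $G$ or sends an edge of $G_3$ to $X$. This gives $c_5(G-X)\le c_5(G)+6|X|$.

Likewise, every single-edge component of $G-X$ sends an edge of $G_2$ to $X$. If $a+b\ge\ell$, then $[\ell]$ contains at most one of $x+a,x-b$ and at most one of $x-a,x+b$, so $\Delta(G_2)\le2$. If $a+b<\ell$, then for $x\in[\ell]$ it contains at least one from each pair. In this case $\delta(G_2)\ge2$ and $\Delta(G_2)\le4$, and each such component sends at least two edges of $G_2$ to $X$. Either way $c_2(G-X)\le2|X|$. By Lemma~\ref{lem-pent},
$$\mis(G-X)\le\lambda^\ell(\kappa/\lambda)^{\ell-5c_5(G)}\theta^{|X|}\qquad\text{for all }X\subseteq W.$$
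Now $G^*-Y=G-Y$, so we can apply Lemma~\ref{lem-extra} to $L_S[W\cup R]$ with $Y\cup R$ as the added vertices. Using \eqref{eq-u}, \eqref{eq-holes} and $\theta(1+\theta^2)<\kappa$, we get
$$\mis(L_S[B])=O\big(\lambda^\ell(\kappa/\lambda)^{\ell-5c_5(G)}\kappa^{u}\big)=O\big(5^{n/10}(\kappa/\lambda)^{n/2-5c_5(G)}\big).$$
This is negligible unless $n/2-5c_5(G)<\delta n$.

Suppose that this inequality holds. Then $u<\delta n$, and fewer than $\delta n+1$ vertices of $G$ lie outside pentagon components. The vertices $x\le\ell-b'$ have degree at least three. So $b'>\ell-\delta n-1>0.49n$, and the pentagon components use only the lengths $a$ and $b$. Going round one of them gives $ia=jb$ with $i>j\ge1$ and $i+j\in\{3,5\}$. As $b\ne2a$, it follows that $\{a,b\}=kA$ for an integer $k$, where $A$ is $\{1,4\}$ or $\{2,3\}$. In particular $a+b=5k$.

The vertices in $(b,\ell-a]$ have degree at least three, and those in $(\ell-a,b]$ have degree at most one. Hence $|5k-\ell|<\delta n+1$, and so $k/n\in J_A$. Also $b'>t_A(n,k)+2$. Thus $M$ has type $A$, a contradiction.

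\medskip\noindent\textbf{Case 2:} $c_2(G)\ge1$.

A single-edge component must have length $a$. Let $\{v,v+a\}$ be one. Since its vertices have no other neighbours,
$$v\le a,\qquad \ell<v+2a,\qquad \ell-b<v,\qquad v+a\le b .$$
In particular $a>\ell/3>n-z$. Put $Z_0:=[1,\ell-b]$, $Z_1:=[b+1,\ell]$ and $Z:=Z_0\cup Z_1$. Then $Z_0$ lies below $v$ and $Z_1$ lies above $v+a$. Every edge of $G$ of length other than $a$ joins $Z_0$ to $Z_1$. Call a vertex \emph{quiet} if it is not in $Z\cup[n-z]$. All edges of $G^*$ at a quiet vertex have length $a$, and every vertex of $(a,v+a]$ is quiet.

The edges of length $a$ split $W$ into paths on at most three vertices. The three-vertex paths are induced in $G^*$, since $2a\notin S$ and their last vertices exceed $n-z$. Their middle vertices lie in $(a,\ell-a]$, so they are quiet. If a two-vertex path $\{x,x+a\}$ has no quiet vertex, then $v<x\le a$, and so $x\le n-z$. Split each such path into two singletons. We obtain a path partition of $G^*$ in which every pair has a quiet vertex. With $\sigma:=\mu/2^{3/2}=0.8838\ldots$, its weight satisfies
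\begin{equation}\label{eq-weight}
\Phi\le2^{\ell/2}\sigma^{\ell-2a}(\nu^2/2)^{n-z}\quad\text{if }2a\le\ell,\qquad\qquad \Phi\le\nu^\ell\quad\text{if }2a>\ell .
\end{equation}

Put $b^*:=(n+a)/3+2$ and $g:=(1+\theta)/2=0.905$.

\begin{cl}\label{cl-support}
There is $d\ge0$ such that $\mis(G^*-X)\le\Phi\,g^d\,\tau^{|Y|}\,\theta^{|X|}$ for all $X\subseteq W$. If $a\ge(1/5+\gamma)n$, then we may take $d\ge2(\min\{\ell,2a\}-b^*)-2$.
\end{cl}
\begin{proof}
Lemma~\ref{lem-paths} gives the bound with $d=0$, since $\Phi(X)\le\Phi\theta^{|X|}$. So let $a\ge(1/5+\gamma)n$. As $M$ does not have type $\{1\}$, we have $b\le b^*<2a$. Hence both ends of every triple lie in $Z$.

Given $X$, a \emph{support} is a vertex of $Z$ that lies in a pair of the partition of $G^*-X$. Its partner in that pair is quiet, and is a leaf of $G^*-X$. Let $d(X)$ be the number of supports, and put $d:=d(\emptyset)$.

Let $X=\emptyset$. Each $y$ with $\max\{\ell-2a,0\}<y\le\ell-b^*$ is a support, with partner $y+a$. Each $y$ with $b^*<y\le\min\{\ell,2a\}$ is a support too. Indeed, its partner $y-a$ lies in $(v,a]$ and exceeds $b^*-a>0.144n>n-z$, so is quiet. This proves the stated lower bound on $d$.

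The edges of length $b$ form a perfect matching between $Z_0$ and $Z_1$. Call a support \emph{active} if its mate in this matching is not in $X$. We show by induction on $|Q|$ that, for every $X$ and every set $Q$ of active supports,
\begin{equation}\label{eq-active}
\mis(G^*-X)\le\Phi(X)\,g^{|Q|}\,\tau^{|Y|}.
\end{equation}
For $Q=\emptyset$ this is Lemma~\ref{lem-paths}. Otherwise take $y\in Q$, with partner $y'$ and mate $w$. If $w\notin Q$, then \eqref{br2} at the leaf $y'$ gives
$$\mis(G^*-X)\le\mis(G^*-X-\{y,y'\})+\mis(G^*-X-\{y,y',w\}).$$
The two weights sum to at most $(1/2+\theta/2)\Phi(X)=g\Phi(X)$. If $w\in Q$, then a maximal independent set meets the pairs of $y$ and $w$ in one of at most three ways. Deleting both pairs therefore gives a factor of at most $3/4<g^2$. In each case the remaining members of $Q$ are still active supports, and \eqref{eq-active} follows.

There are at least $d(X)-|X\cap Z|$ active supports. By Fact~\ref{fact}(i) we may enlarge $X$ so that $G^*-X$ has no isolated vertices. It then remains to check that
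$$\frac{\Phi(X)}{\Phi}\,g^{\,d(X)-d-|X\cap Z|}\le\theta^{|X|}.$$
The left side is a product of contributions from the parts $P$ of the original partition. A part disjoint from $X$ contributes $1$. Since there are no isolated vertices, $X$ cannot contain a support without its partner, or both ends of a triple without its middle. This leaves the following possibilities.
\begin{center}
\begin{tabular}{llll}
$P$ & $X\cap P$ & contribution at most & $\theta^{|X\cap P|}$\\ \hline
triple & one end, or the middle & $r=0.8001$ & $0.81$\\
triple & one end and the middle & $rq/g<0.63$ & $0.6561$\\
triple & all three vertices & $rq^2/g^2<0.49$ & $0.531441$\\
pair or singleton & one vertex & $q/g<0.79$ & $0.81$\\
pair & both vertices & $1/(2g^2)<0.62$ & $0.6561$
\end{tabular}
\end{center}
In the first row, deleting an end adds one to $|X\cap Z|$ but also creates a support. Every contribution is at most $\theta^{|X\cap P|}$, as required.
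\end{proof}

Claim~\ref{cl-support}, Lemma~\ref{lem-extra}, \eqref{eq-u} and \eqref{eq-holes} give $\mis(L_S[B])=O(\Phi g^d\tau^u)$.

Suppose that $2a\le\ell$. We claim that
$$\sigma^{\ell-2a}g^d=O\big(\sigma^{\ell-(2/5+2\gamma)n}\big).$$
This is clear if $a<(1/5+\gamma)n$. Otherwise $d\ge\frac53(2a-2n/5)-6$, and it follows from $g^{5/3}<\sigma$. Since $\tau(\nu^2/2)^2<1.17<\sqrt2\,\sigma$, \eqref{eq-weight} yields
$$\mis(L_S[B])=O\Big(2^{n/4}\sigma^{(1/10-2\gamma)n}\Big(\frac{1.17}{\sqrt2\,\sigma}\Big)^{u}\Big)=O\big((2\mu\,\sigma^{-20\gamma})^{n/10}\big).$$
This is negligible, because $2\mu\,\sigma^{-20\gamma}<4.99993$.

Finally suppose that $2a>\ell$. Then $(1/5+\gamma)n<a\le0.283n$, so $d\ge0.144n-2u$. As $\tau/(\nu g^2)<1.006$ and $u<0.061n$, \eqref{eq-weight} yields
$$\mis(L_S[B])=O\big(\nu^{n/2}\,g^{0.144n}\,1.006^{0.061n}\big)=O(2^{0.231n}).$$
This is negligible as well.
\end{proof}

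Lemmas~\ref{lem-small}, \ref{lem-odd} and~\ref{lem-interval} prove Theorem~\ref{thm-types}.

\subsection{Counting the sets of each type}\label{sec-count}
Let $f_{\rm odd}(n)$ and $f_A(n)$ be the numbers of maximal sum-free subsets of $[n]$ of odd type and of type $A$. We start by bounding the overlaps.

Call a sum-free set $M\subseteq[n]$ \emph{thin} if it has exactly one even element $s$, with $s>0.9n$, it has at most two elements in $[2n/5]$, and no odd number in $(n/2,n]$ can be added to it while keeping it sum-free. An odd $y\in(n/2,n]$ lies in such a set exactly when $|s-y|\notin M$. So $M$ is determined by $s$ and $M\cap[n/2]$. There are therefore $O(n^32^{n/20})$ thin sets, which is negligible.

A set of type $A$ has at most two elements in $[2n/5]$, so it is thin if it also has odd type. The least element of a set of type $A$ determines $A$. Hence, by Theorem~\ref{thm-types},
\begin{equation}\label{eq-sum}
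\fm(n)-f_{\rm odd}(n)-\sum_Af_A(n)\quad\text{is negligible.}
\end{equation}

The contribution of sets with one even element was studied in~\cite{BLST2}. We need it with a smaller error.

\begin{lemma}\label{lem-rec-odd}
The quantity $f_{\rm odd}(n+4)-2f_{\rm odd}(n)$ is negligible.
\end{lemma}
\begin{proof}
Let $s\in(0.9n,n]$ be even. By the description of $L_{\{s\}}[O]$ in Lemma~\ref{lem-odd}, exactly $2^{\lfloor s/4\rfloor}$ maximal sum-free subsets $M$ of $O\cup\{s\}$ contain $s$. As $s$ varies, these include all sets of odd type.

If such a set $M$ is not maximal in $[n]$, extend it to a maximal sum-free subset $M'$ of $[n]$. Then $M=M'\cap(O\cup\{s\})$, and $M'$ has at least two even elements. Either $M'$ is exceptional, or it has some type $A$, in which case $M$ is thin. So the number of such $M$ is negligible.

The terms with $s\le0.9n$ being negligible too, $f_{\rm odd}(n)$ differs negligibly from $\Sigma(n):=\sum2^{\lfloor s/4\rfloor}$, where the sum is over all even $s\in[n]$. Finally, $\Sigma(n+4)=2\Sigma(n)+3$.
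\end{proof}

For a pattern $A$, let $\cM_A(n,k,t)$ be the family of maximal sum-free subsets of the ground set $kA\cup[t,n]$ that contain $kA$. These families satisfy an exact recurrence. A related observation, for bounded perturbations of the construction with least element $n/4$, underlies the existence of the limits in~\cite{BLST2}.

\begin{lemma}\label{lem-shift}
Let $n,k,t$ be positive integers with $t_A(n,k)<t\le\min\{mk,\,n-mk\}$. Then
$$|\cM_A(n+2m,k+1,t+m)|=m\,|\cM_A(n,k,t)|.$$
\end{lemma}
\begin{proof}
Write $t=mk-e_1$ and $n=2mk+e_2$, and put $e_0:=e_1+e_2+1$. The hypotheses say that $e_1\ge0$, $e_1+e_2\ge0$ and $3e_1+e_2<k$. So the interval $I:=[e_0-k,e_0-1]$ contains $[-2e_1,e_1+e_2]$, which in turn contains $0$, $-e_1$ and $e_2$.

Give each element of $V:=kA\cup[t,n]$ the coordinates $(j,e)$ for which it equals $jk+e$ and $e\in I$. Similarly, give each element of $V':=(k+1)A\cup[t+m,n+2m]$ the coordinates $(j,e)$ for which it equals $j(k+1)+e$ and $e\in I\cup\{e_0\}$. In both cases the coordinates that occur are the pairs $(i,0)$ with $i\in A$, together with the pairs from $(m,-e_1)$ to $(2m,e_2)$ in lexicographic order. Thus the coordinates identify $V$ with $V'\setminus P$, where
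$$P:=\{j(k+1)+e_0:\ m\le j\le2m-1\}.$$

We claim that, in both $V$ and $V'$, a relation $x+y=w$ holds exactly when it holds coordinatewise. One direction is clear. For the other, suppose that $x+y=w$. If $x$ or $y$ has second coordinate $0$, there is nothing to prove. Otherwise, consider $V$. Then $x,y\in[t,n-t]$, so both have first coordinate $m$ and second coordinate in $[-e_1,e_1+e_2]$. Since $x+y\le n$, their second coordinates sum to an element of $[-2e_1,e_2]\subseteq I$. This proves the claim for $V$, and the argument for $V'$ is identical.

It follows that our identification preserves Schur triples in both directions. The same argument shows that the only Schur triples of $V'$ meeting $P$ are those of the form $i(k+1)+y=w$ with $i\in A$ and $y,w\in P$. These define a graph on $P$, which is an edge if $m=2$ and a pentagon if $m=5$. In either case it has $m$ maximal independent sets. The members of $\cM_A(n+2m,k+1,t+m)$ are precisely the unions of one of these sets with a copy of a member of $\cM_A(n,k,t)$.
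\end{proof}

Next we show that maximality in the smaller ground set is almost the same as maximality in $[n]$.

\begin{lemma}\label{lem-approx}
Let $K$ be a set of integers that contains every $k$ with $k/n\in J_A$, and such that $k/n$ is within $\delta$ of $J_A$ for all $k\in K$. For $k\in K$, let $t_k$ be an integer with $0<t_k-t_A(n,k)\le2$. Then
$$f_A(n)-\sum_{k\in K}|\cM_A(n,k,t_k)|\quad\text{is negligible.}$$
\end{lemma}
\begin{proof}
Every set of type $A$ is counted exactly once in the sum. Conversely, let $M\in\cM_A(n,k,t_k)$, and extend it to a maximal sum-free subset $M'$ of $[n]$. Then $M=M'\cap(kA\cup[t_k,n])$, so $M'$ and $k$ determine $M$. Hence $M'$ is exceptional for only negligibly many $M$. If $M'$ has odd type, then $M$ is thin, since $2n/5<t_k<n/2$.

It remains to consider the case that $M'$ has type $A'$, with parameter $k'$. Such a set has only one element in $[0.29n]$, namely $\min(k'A')$. So $\min(k'A')=\min(kA)$. For the three patterns $\{1\}$, $\{1,4\}$ and $\{2,3\}$, the ratio $\min(kA)/n$ lies in
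$$[1/5+9\delta,\ 0.283+\delta],\qquad[1/10-2\delta,\ 1/10+2\delta],\qquad[1/5-4\delta,\ 1/5+4\delta]$$
respectively, and the same holds for $\min(k'A')/n$. These intervals are disjoint, so $A'=A$ and $k'=k$. Then $M'\subseteq kA\cup[t_k,n]$, and $M=M'$ has type $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Fix a pattern $A$. Let $K$ consist of the integers $k$ for which $k/n$ is within $\delta/2$ of $J_A$, and put $t_k:=\lfloor t_A(n,k)\rfloor+1$. The hypothesis of Lemma~\ref{lem-shift} holds for each triple $(n,k,t_k)$. For $A=\{1\}$ this is because $k/n$ lies in a compact subinterval of $(1/5,2/7)$. For the other patterns, $t_k<0.47n$ while $mk/n$ is within $10\delta$ of $1/2$.

Since $t_A(n+2m,k+1)=t_A(n,k)+m-1/3$, Lemma~\ref{lem-approx} applies both to $n$ with the parameters $(k,t_k)$ and to $n+2m$ with the parameters $(k+1,t_k+m)$. With Lemma~\ref{lem-shift}, this shows that $f_A(n+2m)-mf_A(n)$ is negligible. By Lemma~\ref{lem-rec-odd}, the same holds for $f_{\rm odd}$ with $m=2$.

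Thus there is $\rho$ with $1<\rho<5^{1/10}$ such that each of our four counting functions $\phi$ satisfies
$$\phi(n+2m)=m\,\phi(n)+O(\rho^n).$$
Note that $\rho<m^{1/(2m)}$ for $m\in\{2,5\}$. Divide by $m^{(n+2m)/(2m)}$ and sum the resulting geometric series along each residue class modulo $2m$. We obtain
$$\phi(n)=c\cdot m^{n/(2m)}+O(\rho^n),$$
where $c\ge0$ depends only on $\phi$ and on $n$ modulo $2m$. The odd type and the type $\{1\}$ together contribute $C_i2^{n/4}$. The types $\{1,4\}$ and $\{2,3\}$ contribute $D_j5^{n/10}$. Substituting in \eqref{eq-sum} gives the required formula.

We have $C_i>0$ because $\fm(n)\ge2^{\lfloor n/4\rfloor}$. For $D_j$, take $A=\{2,3\}$ and $k=\lfloor n/10\rfloor\in K$. The $5^{k-1}$ sets constructed in the introduction lie in $kA\cup[t_k,n]$ and extend to distinct members of $\cM_A(n,k,t_k)$. By Lemma~\ref{lem-approx}, $f_A(n)\ge(1-o(1))5^{n/10-2}$, and so $D_j>0$.
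\end{proof}

\end{document}
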